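\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}
\hypersetup{colorlinks = true, linkcolor=blue, citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\fkso}{{\sf F}$k${\sf SO}\xspace}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{Tight $3$-Approximations for Fault-tolerant $k$-Supplier with Outliers:\\
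Bounded Tolerances or Arbitrarily Small Slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Fault-tolerant $k$-Supplier with Outliers (\fkso), every client $v$ asks for $\ell_v$ nearby facilities. One opens $k$ facilities and selects $m$ of the $n$ clients, minimizing the largest distance from a selected client $v$ to its $\ell_v$th nearest open facility. No factor below $3$ is possible unless $\mathrm{P}=\mathrm{NP}$. The best published factor, due to Chakrabarty, Cote, and Sarkar, is $\min\{4t-1,2^t+1\}$, where $t$ counts the distinct tolerances. It meets the lower bound only when all tolerances are equal.

We reach the factor $3$ for every $t$. Let $L=\max_v\ell_v$. Our main algorithm runs in deterministic polynomial time, opens at most $k+L-1$ facilities, and serves $m$ clients within three times the optimal radius. For every fixed $\eps>0$ and arbitrary tolerances, it also yields the factor $3$ with $(1+\eps)k$ facilities and $m$ clients, or with $k$ facilities and $(1-\eps)m$ clients. The factor is optimal even with such slack. We then give a true $3$-approximation, violating neither $k$ nor $m$, in time $n^{O(L^4)}$. This determines the approximability of \fkso for every fixed $L$.

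The main tool is a new family of valid inequalities, whose coefficients are integer tokens held by the clients. We hand out tokens in increasing order of demand. Either this produces a violated inequality, or it gets stuck, and the tokens that caused it to get stuck tell us which facilities to open.
\end{abstract}

\section{Introduction}\label{sec:intro}

The $k$-Supplier problem asks for $k$ facilities in a metric space that minimize the distance of the worst-served client. Its approximation threshold is $3$~\cite{HS86}. Two standard ways of making the problem more robust leave this threshold unchanged. With \emph{outliers}, only $m$ clients of our choice have to be served~\cite{CKMN01}. With \emph{fault-tolerance}, client $v$ measures its distance to the $\ell_v$th nearest open facility, so that it survives $\ell_v-1$ failures~\cite{CCS24}.

Much less is known about the combination, Fault-tolerant $k$-Supplier with Outliers (\fkso). Inamdar and Varadarajan~\cite{IV20} obtained a constant factor when all the $\ell_v$'s are equal. Chakrabarty, Cote, and Sarkar~\cite{CCS24} improved this constant to $3$, and gave a $\min\{4t-1,2^t+1\}$-approximation for $t$ distinct tolerances. Their factor is already $5$ at $t=2$, and $t$ may be as large as $k$. They also proved that the natural LP has an unbounded integrality gap and that their partition-based rounding must lose $\Omega(t)$. They asked whether the dependence on $t$ is inherent to the problem.

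One reason to suspect so is that a client counts only when \emph{all} of its demand is met. The number of clients served within a given radius is therefore not a submodular function of the open facilities. Maximizing it contains Densest $k$-Subgraph, even if the radius may be dilated by any factor below $3$ (Appendix~\ref{app:hard}). We show that at dilation $3$ this maximization problem has a polynomial-time approximation scheme, whatever the tolerances are.

\paragraph*{Our Contributions}
Let $L=\max_v\ell_v$, and let $\opt$ be the optimal radius for $k$ facilities and $m$ clients. The table lists our results. Every algorithm is deterministic and serves its clients within distance $3\cdot\opt$.
\begin{center}
\begin{tabular}{llll}
\hline
Facilities & Clients served & Running time & \\
\hline
$k+L-1$ & $m$ & $\poly(n)$ & Theorem~\ref{thm:additive}\\
$(1+\eps)k$ & $m$ & $n^{O(1/\eps)}$ & Theorem~\ref{thm:ptas}\\
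$k$ & $(1-\eps)m$ & $n^{O(1/\eps)}$ & Theorem~\ref{thm:ptas}\\
$k$ & $m$ & $n^{O(\min\{L^4,\,k^{4/5}\})}$ & Theorem~\ref{thm:true}\\
\hline
\end{tabular}
\end{center}
A factor below $3$ is NP-hard already for $L=1$, even when both $k$ and $m$ are relaxed by $\eps=1/5$. Thus the threshold of \fkso is exactly $3$ for each fixed $L$. It is also exactly $3$ for unrestricted tolerances once an arbitrarily small slack is allowed in one of the two constraints. We do not obtain a polynomial-time algorithm with no slack for unbounded $L$, so our results do not replace the guarantee of~\cite{CCS24} in that regime.

The first three results come from one round-or-cut algorithm (Section~\ref{sec:additive}). It does not partition the clients, and so avoids the $\Omega(t)$ barrier. Give each client some number of \emph{tokens}, and call the assignment \emph{valid} if every facility set $S$ serves clients holding at most $\abs S$ tokens in total. A client can receive one more token unless the existing tokens can be matched to as many facilities in its ball as it demands. We maintain a distribution over valid assignments and try to give each client the same expected number of tokens. Success yields a cut. Failure means that \emph{every} assignment in the distribution fills the ball of one client. We open the facilities matched to one of these assignments, which satisfies the owners of the matched tokens in all of them. A potential function shows that these steps lose nothing, except that the last one may overshoot the budget.

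Section~\ref{sec:true} removes the overshoot. Either a few local changes to the optimum save $L-1$ facilities, which pays for the overshoot, or the optimum splits into small independent pieces. In the second case, a greedy algorithm with a bounded amount of advice meets the budget exactly.

\subsection{Related Work}\label{sec:related}
The closest work is~\cite{CCS24}. Like it, we use coverage variables and the round-or-cut schema of Chakrabarty and Negahbani~\cite{CN19}, which builds on the LP rounding of Chakrabarty, Goyal, and Krishnaswamy~\cite{CGK20}. Our inequalities include the inequalities for well-separated sets considered in~\cite{CCS24}. For center problems with outliers and a knapsack constraint, but no fault-tolerance, the factor $3$ was first reached with a $(1+\eps)$ violation of the budget~\cite{CLLW16} and later with none~\cite{CN19}. Without outliers, constant factors are known for fault-tolerant $k$-Center~\cite{KPS00} and fault-tolerant $k$-Median~\cite{HHLLS16}.

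With no dilation of the radius, minimizing the number of facilities in \fkso is the Partial Set Multi-Cover problem. Shi et al.~\cite{Shi18} approximate it within $O(L\log^2n/\eps)$ while covering $(1-\eps)m$ elements.

Several of our ingredients have precedents. Building a convex combination by inserting elements into those members that have room for them is the iterative packing technique~\cite{Par11}. Choosing greedily at radius $r$ while collecting clients at radius $3r$ is due to Charikar et al.~\cite{CKMN01}. The exchange of subsets with equal sums in Section~\ref{sec:true} follows proximity arguments for knapsack~\cite{EW20,PRW21}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[\fkso]
An instance consists of a metric $d$ on $n$ clients $C$ and $\poly(n)$ facilities $F$, integers $k$ and $m$, and tolerances $\ell_v\in[k]$ for $v\in C$. A solution is a set $S\subseteq F$ with $\abs S\le k$ and a set $T\subseteq C$ with $\abs T\ge m$. Its radius is the least $r$ such that each $v\in T$ has $\ell_v$ distinct facilities of $S$ within distance $r$. The least radius of a solution is $\opt$.
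\end{definition}

We describe the algorithms for $r=\opt$. As usual, one runs them for every client--facility distance $r$, checks the outputs, and keeps the smallest $r$ that succeeds. For a vector $x$ indexed by clients, we write $x(U)=\sum_{v\in U}x_v$. Define
\[
F_v=\set{i\in F:d(v,i)\le r},\qquad F_v^+=\set{i\in F:d(v,i)\le 3r}.
\]
Clients with $\abs{F_v}<\ell_v$ are outliers in the optimum, and we delete them. Two clients $u,v$ are \emph{neighbors} if $F_u\cap F_v\ne\emptyset$; in particular, each client is its own neighbor. We use the triangle inequality only through the following fact.

\begin{observation}\label{obs:triangle}
If $u$ and $v$ are neighbors, then $F_u\subseteq F_v^+$.
\end{observation}

Our algorithms open facilities gradually. Facilities already opened count at distance $3r$, while those of the solution we compare against count at distance $r$.

\begin{definition}[Residual demand]
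For $A\subseteq F$, let $\ell_v(A)=\max\set{0,\ \ell_v-\abs{A\cap F_v^+}}$. We say that $A$ \emph{satisfies} $v$ if $\ell_v(A)=0$, and write $\sat(A)$ for the set of such clients. For $S\subseteq F\setminus A$, let
\[
\Gamma_A(S)=\set{v\in C:\abs{S\cap F_v}\ge\ell_v(A)}.
\]
\end{definition}

The goal is a small set that satisfies $m$ clients. The definitions give
\[
\abs{F_v\setminus A}\ge\ell_v(A)\qquad\text{and}\qquad \sat(A)=\Gamma_A(\emptyset)\subseteq\Gamma_A(S)\subseteq\sat(A\cup S).
\]
Also, $\Gamma_A(S)$ can only grow when $A$ or $S$ grows, as long as they stay disjoint.

\begin{definition}[Witness]
A \emph{witness} is a triple $(A,S,T)$ with $S\subseteq F\setminus A$ and $T\subseteq\Gamma_A(S)$. Its \emph{base} is $A$, its \emph{cost} is $\abs A+\abs S$, its \emph{value} is $\abs T$, and its \emph{height} is $\max_{v\in T}\ell_v(A)$.
\end{definition}

An algorithm will know only the base. An optimal solution is a witness with empty base, cost at most $k$, value at least $m$, and height at most $L$. The next lemma says that a newly opened facility can stand in for a facility of $S$ whenever the two lie in a common ball.

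\begin{lemma}[Replacement]\label{lem:replace}
Let $S,X\subseteq F\setminus A$ and $S\cap X\subseteq Y\subseteq S$. Let $\pi:Y\to X$ be an injection such that, for each $i\in Y$, either $\pi(i)=i$ or some $F_u$ contains both $i$ and $\pi(i)$. Then $\Gamma_A(S)\subseteq\Gamma_{A\cup X}(S\setminus Y)$.
\end{lemma}
\begin{proof}
Let $v\in\Gamma_A(S)$. By Observation~\ref{obs:triangle}, $\pi$ maps $Y\cap F_v$ into $X\cap F_v^+$. Hence
\[
\ell_v(A\cup X)=\max\set{0,\ \ell_v(A)-\abs{X\cap F_v^+}}\le\abs{S\cap F_v}-\abs{Y\cap F_v}=\abs{(S\setminus Y)\cap F_v}.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$3$}{3}-approximation with Small Slack}\label{sec:additive}

This section places no restriction on the tolerances. We prove the following two theorems.

\begin{theorem}\label{thm:additive}
Given an \fkso instance, one can find in polynomial time at most $k+L-1$ facilities that serve $m$ clients within distance $3\cdot\opt$.
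\end{theorem}

\begin{theorem}\label{thm:ptas}
Given an \fkso instance and $\eps\in(0,1)$, one can find each of the following in time $n^{O(1/\eps)}$:
\begin{enumerate}
\item at most $(1+\eps)k$ facilities that serve $m$ clients within distance $3\cdot\opt$;
\item at most $k$ facilities that serve at least $(1-\eps)m$ clients within distance $3\cdot\opt$.
\end{enumerate}
\end{theorem}

Both follow from a statement about witnesses. Theorem~\ref{thm:additive} is its special case $A_0=\emptyset$, $k'=k$, $m'=m$, $h=L$.

\begin{theorem}\label{thm:base}
There is a polynomial-time algorithm with the following guarantee. Its input is $A_0\subseteq F$ and integers $k'$, $m'$, and $h\ge1$. If $A_0$ is the base of a witness of cost at most $k'$, value at least $m'$, and height at most $h$, then it outputs at most $k'+h-1$ facilities that satisfy at least $m'$ clients.
\end{theorem}

\subsection{Tokens and the LP Relaxation}\label{sec:tokens}

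We view $b\in\mathbb Z_{\ge0}^C$ as giving $b_v$ \emph{tokens} to each client $v$, and write $e_u$ for the vector with a single token at $u$. A \emph{placement} of some tokens in a set $X\subseteq F$ is an injection from these tokens to $X$ that sends each token of a client $v$ into $F_v$.

\begin{definition}[Valid vector]
A vector $b\in\mathbb Z_{\ge0}^C$ is \emph{$A$-valid} if $b(\Gamma_A(S))\le\abs S$ for all $S\subseteq F\setminus A$.
\end{definition}

Removing tokens preserves validity. Taking $S$ to be $\ell_v(A)$ facilities of $F_v\setminus A$ shows that $b_v\le\ell_v(A)$. For an example with $A=\emptyset$, take clients with pairwise disjoint balls and give each such $v$ exactly $\ell_v$ tokens.

Our relaxation has a variable $\cov_v$ for each client. We fix $\cov_v=0$ whenever $\ell_v(A_0)>h$.
\begin{align}
\cov(C)&\ge m'\tag{P1}\label{lp:m}\\
b\cdot\cov&\le k'-\abs{A_0}&&\text{for all $A_0$-valid $b$}\tag{P2}\label{lp:b}\\
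0\le\cov_v&\le1&&\text{for all $v\in C$}\tag{P3}\label{lp:box}
\end{align}
If $(A_0,S,T)$ is a witness as in Theorem~\ref{thm:base}, then the indicator vector of $T$ is feasible, because $b(T)\le b(\Gamma_{A_0}(S))\le\abs S$.

We never test validity. Instead we build valid vectors by two rules, both based on the following reformulation.

\begin{lemma}\label{lem:hall}
If $b$ is $A$-valid and $S\subseteq F\setminus A$, then the tokens of the clients in $\Gamma_A(S)$ have a placement in $S$.
\end{lemma}
\begin{proof}
For $J\subseteq\Gamma_A(S)$, put $S'=S\cap\bigcup_{v\in J}F_v$. Then $J\subseteq\Gamma_A(S')$, so $b(J)\le\abs{S'}$. This is Hall's condition.
\end{proof}

Given $A$, say that $b$ \emph{blocks} a client $u$ if some $\ell_u(A)$ tokens of $b$ have a placement in $F_u\setminus A$. These tokens may belong to any neighbors of $u$, including $u$ itself. Blocking can be tested by bipartite matching.

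\begin{lemma}[Extension]\label{lem:extend}
If $b$ is $A$-valid and does not block $u$, then $b+e_u$ is $A$-valid.
\end{lemma}
\begin{proof}
Only sets $S$ with $u\in\Gamma_A(S)$ need to be checked. Take the placement from Lemma~\ref{lem:hall}. As $b$ does not block $u$, this placement uses fewer than $\ell_u(A)\le\abs{S\cap F_u}$ facilities of $F_u$. So some facility of $S$ is unused, and $b(\Gamma_A(S))+1\le\abs S$.
\end{proof}

\begin{lemma}[Composition]\label{lem:compose}
Let $b$ be $A$-valid, and suppose that all its tokens have a placement in $X\subseteq F\setminus A$. If $b'$ is $(A\cup X)$-valid, then $b+b'$ is $A$-valid.
\end{lemma}
\begin{proof}
Let $\psi$ be the placement in $X$. Fix $S\subseteq F\setminus A$, and consider only the tokens of $b$ held by clients in $\Gamma_A(S)$. By Lemma~\ref{lem:hall} they have a placement in $S$. Choose one, $\phi$, that agrees with $\psi$ on as many tokens as possible, and let $Y_0$ be its image. None of these tokens $z$ has $\psi(z)\in S\setminus Y_0$, since moving $z$ to $\psi(z)$ would increase the agreement.

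Let $Y=Y_0\cup(S\cap X)$. Define $\pi:Y\to X$ by $\pi(\phi(z))=\psi(z)$ on $Y_0$, and by $\pi(i)=i$ on $Y\setminus Y_0$. By the previous paragraph, $\pi$ is injective. Lemma~\ref{lem:replace} and the validity of $b'$ now give
\[
b'(\Gamma_A(S))\le b'(\Gamma_{A\cup X}(S\setminus Y))\le\abs{S\setminus Y}\le\abs S-\abs{Y_0}=\abs S-b(\Gamma_A(S)).\qedhere
\]
\end{proof}

\subsection{Distributing the Tokens}\label{sec:fill}

Algorithm~\ref{alg:fill} tries to give $\mu$ tokens, in expectation, to each client of a set $U$. It stores a distribution as an explicit list of vectors with positive probabilities, and uses no randomness.

\begin{algorithm}[H]
\caption{Distributing tokens}\label{alg:fill}
\begin{algorithmic}[1]
\Require $A\subseteq F$, a nonempty set $U\subseteq C\setminus\sat(A)$, a rational $\mu>0$
\State $\calB\gets$ the distribution concentrated on the zero vector
\For{$u\in U$ in nondecreasing order of $\ell_u(A)$}
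  \While{$\EE_{\calB}[b_u]<\mu$}
    \If{every vector of $\calB$ blocks $u$} \Return ``stuck at $u$'' and $\calB$ \EndIf
    \State pick a vector $b$ of $\calB$ that does not block $u$; let $p$ be its probability
    \State move probability $\min\set{p,\ \mu-\EE_{\calB}[b_u]}$ from $b$ to $b+e_u$
  \EndWhile
\EndFor
\State $u\gets$ the last client in the order
\If{every vector of $\calB$ blocks $u$} \Return ``stuck at $u$'' and $\calB$ \EndIf
\State replace one vector $b$ of $\calB$ that does not block $u$ by $b+e_u$
\State \Return ``done'' and $\calB$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:fill}
Given $A$, $U$, and $\mu$ as in Algorithm~\ref{alg:fill}, one can find one of the following in polynomial time.
\begin{enumerate}
\item[(a)] A distribution over $A$-valid vectors $b$ with $\EE[b_v]\ge\mu$ for all $v\in U$, and with strict inequality for some $v\in U$.
\item[(b)] A client $u\in U$, a set $D\subseteq U$, and a distribution over pairs $(X,b)$ with $\EE[b_v]\le\mu$ for all $v$. In every pair:
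\begin{itemize}
\item $X\subseteq F\setminus A$ and $\abs X=b(C)=\ell_u(A)$;
\item $b$ is $A$-valid, is supported on $D$, and has a placement in $X$;
\item $D\subseteq\sat(A\cup X)$.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
Run Algorithm~\ref{alg:fill}. By Lemma~\ref{lem:extend}, all vectors in the list stay $A$-valid. An iteration lengthens the list only if it is the last one for its client, so the list has at most $n+1$ entries. Every iteration adds a token to an entry, and $b_u\le\ell_u\le\abs F$, so there are polynomially many iterations. If $q$ is the denominator of $\mu$, then all probabilities are multiples of $1/q$. Thus the running time is polynomial. The answer ``done'' gives (a).

Suppose that the algorithm is stuck at $u$. Let $D$ be the set of neighbors $v\in U$ of $u$ with $\ell_v(A)\le\ell_u(A)$. Every vector in the list has $\ell_u(A)$ tokens with a placement in $F_u\setminus A$. Keep just those tokens as $b$, and let $X$ be the image of the placement. This preserves validity and the bounds $\EE[b_v]\le\mu$. The owner of a kept token is a neighbor of $u$ and comes no later than $u$ in the order, so it lies in $D$. Finally, for every $v\in D$ we have $X\subseteq F_u\subseteq F_v^+$ and $\abs X\ge\ell_v(A)$. So $A\cup X$ satisfies $v$.
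\end{proof}

The set $D$ in (b) is the same for all pairs. Whichever $X$ we open, we satisfy every client that holds a token in any pair.

\subsection{Implementing Round-or-Cut}\label{sec:round}

If $\abs{A_0}=k'$, then the witness in Theorem~\ref{thm:base} has $S=\emptyset$, and $A_0$ is already a solution. So assume $\abs{A_0}<k'$. Algorithm~\ref{alg:round} collects in a vector $a$ the tokens behind the facilities it opens. The quantity $\sigma$ is the slack that $a$ leaves in \eqref{lp:b}.

\begin{algorithm}[H]
\caption{Round or cut}\label{alg:round}
\begin{algorithmic}[1]
\Require $\cov$ satisfying \eqref{lp:m} and \eqref{lp:box}
\State $A\gets A_0$;\quad $a\gets0$
\Loop
  \State $U\gets\set{v\notin\sat(A):\cov_v>0}$;\quad $\sigma\gets k'-\abs{A_0}-a\cdot\cov$\label{ln:top}
  \If{$\abs A\ge k'$ or $U=\emptyset$} \Return $A$ \EndIf
  \State apply Lemma~\ref{lem:fill} to $A$, $U$, and $\mu=\sigma/\cov(U)$
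  \If{the outcome is (a)}
    \State pick $b$ in the support maximizing $b\cdot\cov$
    \State \Return the inequality \eqref{lp:b} for $a+b$
  \EndIf
  \State pick $(X,b)$ in the support maximizing $b\cdot\cov$
  \State $A\gets A\cup X$;\quad $a\gets a+b$
\EndLoop
\end{algorithmic}
\end{algorithm}

Throughout, $a\cdot\cov\le a(C)=\abs A-\abs{A_0}$, and therefore
\begin{equation}\label{eq:sigma}
\sigma\ge k'-\abs A.
\end{equation}
In particular $\mu>0$ in every call. Every iteration that does not return opens a facility, so the algorithm takes polynomial time.

\begin{lemma}\label{lem:cut}
If Algorithm~\ref{alg:round} returns an inequality, then $a+b$ is $A_0$-valid and $\cov$ violates the inequality.
\end{lemma}
\begin{proof}
The vector $b$ is valid for the final $A$. Going back through the iterations and applying Lemma~\ref{lem:compose} at each one shows that $a+b$ is $A_0$-valid. Since $\cov$ is positive on $U$, outcome (a) gives $b\cdot\cov>\mu\,\cov(U)=\sigma$. That is, $(a+b)\cdot\cov>k'-\abs{A_0}$.
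\end{proof}

\begin{lemma}\label{lem:round}
If Algorithm~\ref{alg:round} returns a set $A$, then $\abs A\le k'+h-1$ and $\abs{\sat(A)}\ge m'$.
\end{lemma}
\begin{proof}
Facilities are added only when $\abs A\le k'-1$, and at most $h$ are added at once. This proves the first bound. For the second, consider the following potential, evaluated after Line~\ref{ln:top} whenever $\abs A<k'$:
\[
\Phi=\abs{\sat(A)}+\frac{k'-\abs A}{\sigma}\,\cov(U).
\]
Initially the fraction equals $1$, so $\Phi\ge\cov(C)\ge m'$.

Consider an iteration that opens $X$. At its start, $\Phi=\abs{\sat(A)}+(k'-\abs A)/\mu$. Put $\ell=\abs X$ and $\nu=b\cdot\cov$ for the chosen pair. Let $A'=A\cup X$ and $D'=U\cap\sat(A')$, so that $D\subseteq D'$. All pairs in the distribution have $\ell$ tokens, and the chosen pair maximizes $b\cdot\cov$. Hence, for every $\theta\in[0,1]$,
\begin{equation}\label{eq:key}
\ell-\theta\nu\ \le\ \sum_{v\in D}\EE[b_v]\,(1-\theta\,\cov_v)\ \le\ \mu\bigl(\abs{D'}-\theta\,\cov(D')\bigr).
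\end{equation}

Suppose first that $\abs{A'}<k'$. The new slack is $\sigma'=\sigma-\nu$. Take $\theta=(k'-\abs{A'})/\sigma'$, which lies in $(0,1]$ by \eqref{eq:sigma}. The new potential is
\begin{align*}
\Phi'&\ge\abs{\sat(A)}+\abs{D'}+\theta\bigl(\cov(U)-\cov(D')\bigr)\\
&\ge\abs{\sat(A)}+\frac{\ell-\theta\nu+\theta\sigma}{\mu}&&\text{by \eqref{eq:key} and $\cov(U)=\sigma/\mu$}\\
&=\abs{\sat(A)}+\frac{\ell+k'-\abs{A'}}{\mu}=\Phi&&\text{by the choice of $\theta$.}
\end{align*}
So $\Phi\ge m'$ as long as $\abs A<k'$. If the algorithm stops in this range, then $U=\emptyset$ and $\abs{\sat(A)}=\Phi\ge m'$.

Suppose instead that $\abs{A'}\ge k'$, so that the algorithm returns $A'$. Then $\ell\ge k'-\abs A$, and \eqref{eq:key} with $\theta=0$ gives $\abs{\sat(A')}\ge\abs{\sat(A)}+\ell/\mu\ge\Phi\ge m'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
The polytope \eqref{lp:m}--\eqref{lp:box} is nonempty, and each of its inequalities has polynomial encoding length. Given a separation oracle for such a polytope, the ellipsoid method finds a point in it in polynomial time, with polynomially many oracle calls~\cite[Chapter 6]{GLS88}. We answer a call by checking \eqref{lp:m} and \eqref{lp:box} and then running Algorithm~\ref{alg:round}. If it returns a set, we stop and use Lemma~\ref{lem:round}. Otherwise Lemma~\ref{lem:cut} provides a separating inequality. If the ellipsoid method reaches a feasible point, then Algorithm~\ref{alg:round} must return a set on that point.
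\end{proof}

\subsection{Reducing the Height by Guessing}\label{sec:guess}

To replace $L$ by $\eps k$, we guess the first few representatives that the Hochbaum--Shmoys procedure~\cite{HS86}, in the fault-tolerant form of~\cite{CCS24}, would pick among the optimal inliers.

\begin{lemma}\label{lem:guess}
For an integer $p\ge1$, one can compute in time $n^{O(p)}$ a list of facility sets with the following property. Either some listed set has size at most $k$ and satisfies $m$ clients, or for some integer $1\le h\le k/p$ the list contains both
\begin{enumerate}
\item the base of a witness of cost at most $k$, value $m$, and height at most $h$, and
\item the base of a witness of cost at most $k-h$, value at least $(1-1/p)m$, and height at most $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each client $u$, fix a set $X_u$ of $\ell_u$ facilities in $F_u$. List all unions of at most $p$ such sets.

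Let $(S^*,T^*)$ be optimal, with $\abs{T^*}=m$. For $j=1,\dots,p$, let $u_j$ have the largest tolerance among the remaining clients of $T^*$. Let $C_j$ be the set of its remaining neighbors in $T^*$, and remove $C_j$. Then $X_{u_j}$ satisfies $C_j$. The balls $F_{u_j}$ are disjoint, and $S^*$ has at least $\ell_{u_j}$ facilities in $F_{u_j}$, so $\sum_j\ell_{u_j}\le k$. If $T^*$ is exhausted during this process, then the union of the sets $X_{u_j}$ is a solution.

Otherwise put $h=\ell_{u_p}\le k/p$, and let $A=\bigcup_jX_{u_j}$ and $S=S^*\setminus\bigcup_jF_{u_j}$. Every remaining client $v$ has $\ell_v\le h$ and $S\cap F_v=S^*\cap F_v$. So $(A,S,T^*)$ is the first witness. Some $j$ has $\abs{C_j}\le m/p$. Since $\ell_{u_j}\ge h$, the triple $(A\setminus X_{u_j},\,S,\,T^*\setminus C_j)$ is the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Take $p=\lceil1/\eps\rceil$ in Lemma~\ref{lem:guess}. If no listed set is a solution, run Theorem~\ref{thm:base} for every listed set and every $h\le k/p$. For the first part use $k'=k$ and $m'=m$. For the second use $k'=k-h$ and $m'=\lceil(1-\eps)m\rceil$.
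\end{proof}

\subsection{Gap Example}\label{sec:gap}

No rounding of our LP can improve the term $L-1$. Take two groups, very far from each other. Each has $L$ facilities and $L$ clients of tolerance $L$, all within distance $r$ of one another. Let $A_0=\emptyset$ and $k=m=L+1$. A valid vector has at most $L$ tokens in each group, so $\cov\equiv(L+1)/(2L)$ is feasible. But serving $L+1$ clients requires both groups, and hence $2L=k+L-1$ facilities.

\section{True \texorpdfstring{$3$}{3}-approximation}\label{sec:true}

We now meet both constraints exactly.

\begin{theorem}\label{thm:true}
\fkso has a $3$-approximation that runs in time $n^{O(L^4)}$, and one that runs in time $n^{O(k^{4/5})}$.
\end{theorem}

Again we prove a version for witnesses.

\begin{theorem}\label{thm:truebase}
Given $h\ge1$ and the base of a witness of cost at most $k$, value at least $m$, and height at most $h$, one can find in time $n^{O(h^4)}$ at most $k$ facilities that satisfy $m$ clients.
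\end{theorem}

Lemma~\ref{lem:split} shows that a witness can be made cheaper unless it splits into independent pieces. Lemma~\ref{lem:greedy} handles witnesses that split. We combine the two at the end of the section.

\subsection{Saving or Splitting}\label{sec:split}

\begin{definition}[Split witness]
A witness $(A,S,T)$ of height at most $h$ is \emph{split} if $S$ can be partitioned into \emph{pieces} $P_1,\dots,P_q$, and $T\setminus\sat(A)$ into $T_1,\dots,T_q$, so that:
\begin{enumerate}
\item $\abs{P_j}\le h$ and $T_j\subseteq\Gamma_A(P_j)$ for all $j$;
\item the sets $W_j=\bigcup_{v\in T_j}(F_v\setminus A)$ are pairwise disjoint, and $P_j\subseteq W_j$ for all $j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:split}
If a witness $(A,S,T)$ of height at most $h$ is not split, then there is a witness $(A',S',T)$ of smaller cost with $A\subseteq A'$ and $\abs{A'\setminus A}\le2h$.
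\end{lemma}
\begin{proof}
For each $v\in T\setminus\sat(A)$, fix $S_v\subseteq S\cap F_v$ with $\abs{S_v}=\ell_v(A)$. A facility of $S$ that lies in no $S_v$ can be deleted, so assume there is none. Consider the distinct inclusion-maximal sets among the $S_v$'s.

\emph{Case 1: two distinct maximal sets $S_u,S_v$ intersect.} Let $Y=S_u\cup S_v$, pick $i\in S_u\setminus S_v$, and let $X=Y\setminus\set i$. We claim that every $w\in T\setminus\sat(A)$ has $\abs{X\cap F_w^+}\ge\abs{S_w\cap Y}$.
\begin{itemize}
\item If $i\notin S_w$, then $S_w\cap Y\subseteq X\cap F_w$.
\item If $i\in S_w$ and $S_w$ meets $S_v$, then $w$ is a neighbor of both $u$ and $v$, so $X\subseteq F_w^+$. By the maximality of $S_u$, the set $S_w$ does not contain $Y$. So $\abs{S_w\cap Y}\le\abs X$.
\item If $i\in S_w$ and $S_w$ misses $S_v$, then $\abs{S_w\cap Y}\le\abs{S_u\setminus S_v}\le\abs{S_u}-1$. Since $w$ is a neighbor of $u$, we also have $S_u\setminus\set i\subseteq X\cap F_w^+$.
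\end{itemize}
The claim gives $\ell_w(A\cup X)\le\abs{S_w\setminus Y}$. Thus $(A\cup X,\,S\setminus Y,\,T)$ is a witness whose cost is smaller by one.

\emph{Case 2: the maximal sets are disjoint.} Call them $P_1,\dots,P_q$, and let $T_j=\set{v:S_v\subseteq P_j}$. The only condition for being split that can fail is the disjointness of the $W_j$'s. So some facility $i$ lies in at least two of them. For every $j$ with $i\in W_j$, choose $i_j\in P_j$ as follows. If $i\in P_j$, take $i_j=i$. Otherwise pick $v\in T_j$ with $i\in F_v$, and take any $i_j\in S_v$. Lemma~\ref{lem:replace}, applied to $P_j$ alone, gives $T_j\subseteq\Gamma_{A\cup\set i}(P_j\setminus\set{i_j})$. The other pieces do not contain $i$ and stay as they are. We may therefore add $i$ to $A$ and delete at least two facilities from $S$.
\end{proof}

\subsection{A Greedy Algorithm with Advice}\label{sec:greedy}

Algorithm~\ref{alg:greedy} repeatedly picks a small set of facilities that serves the most remaining clients per facility. In a few steps, named by the advice, it holds back a part of that set. Before each step it tries to finish by brute force.

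\begin{algorithm}[H]
\caption{Greedy with advice}\label{alg:greedy}
\begin{algorithmic}[1]
\Require a base $A_1$; \emph{advice}: a set $\calE\subseteq[n]$ with $\abs\calE\le h^2$, and $R_s\subseteq F$ with $\abs{R_s}\le h$ for $s\in\calE$
\State $U_1\gets\set{v:1\le\ell_v(A_1)\le h}$
\For{$s=1,2,\dots$}
  \If{some $G\subseteq F$ has $\abs G\le3h^4$, $\abs{A_s\cup G}\le k$, and $\abs{\sat(A_s\cup G)}\ge m$}\label{ln:finish}
    \State \Return $A_s\cup G$
  \EndIf
  \If{$U_s=\emptyset$} \Return ``fail'' \EndIf
  \State pick $B_s\subseteq F\setminus A_s$ with $1\le\abs{B_s}\le h$ maximizing $\lambda_s=\abs{\Gamma_{A_s}(B_s)\cap U_s}/\abs{B_s}$
  \State $D_s\gets\Gamma_{A_s}(B_s)\cap U_s$
  \State $A_{s+1}\gets A_s\cup(B_s\setminus R_s)$ if $s\in\calE$, and $A_{s+1}\gets A_s\cup B_s$ otherwise
  \State $U_{s+1}\gets U_s\setminus(D_s\cup\sat(A_{s+1}))$
\EndFor
\end{algorithmic}
\end{algorithm}

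Ties are broken by a fixed rule. Every client of $U_s$ has residual demand between $1$ and $h$, so $D_s\ne\emptyset$ and at most $n$ sets $B_s$ are picked. One run takes time $n^{O(h^4)}$, and there are $n^{O(h^3)}$ choices of advice. By the choice of $B_s$,
\begin{equation}\label{eq:density}
\abs{\Gamma_{A_s}(Z)\cap U_s}\le\lambda_s\abs Z\qquad\text{for all $Z\subseteq F\setminus A_s$ with $\abs Z\le h$.}
\end{equation}
This includes $Z=\emptyset$, since $U_s$ contains no satisfied client.

\begin{lemma}\label{lem:greedy}
If $A_1$ is the base of a split witness of cost at most $k$ and value at least $m$, then Algorithm~\ref{alg:greedy} succeeds for some advice.
\end{lemma}

The proof needs to control the overlap between a greedy set and a piece. The next lemma does this: the facilities saved by the overlap are enough in number to serve the shared clients.

\begin{lemma}\label{lem:konig}
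Let $P,B\subseteq F\setminus A$ and $J\subseteq\Gamma_A(P)\cap\Gamma_A(B)$. There are sets $X\subseteq B$, $Y\subseteq P$, and $Z\subseteq P\cup B$ of equal size such that
\begin{enumerate}
\item[(a)] $P\cap B\subseteq Y$ and $X\subseteq P\cup\bigcup_{v\in J}F_v$;
\item[(b)] $\Gamma_A(P)\subseteq\Gamma_{A\cup X}(P\setminus Y)$;
\item[(c)] $J\subseteq\Gamma_A(Z)\subseteq\sat(A\cup X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I=P\cap B$. Form a bipartite graph on $B\setminus I$ and $P\setminus I$, joining two facilities if they lie in a common $F_v$ with $v\in J$. Take a maximum matching. By K\H{o}nig's theorem, there is a vertex cover consisting of exactly one endpoint of each matching edge. Let $X$ be $I$ together with the matched vertices of $B$, and let $Y$ be $I$ together with the matched vertices of $P$. Let $Z$ be $I$ together with the cover.

Part (a) is immediate. Part (b) is Lemma~\ref{lem:replace}, with $\pi$ given by the identity on $I$ and the matching elsewhere. For $v\in J$, the facilities of $F_v$ induce a complete bipartite subgraph, and the cover contains one of its two sides. Thus $Z$ contains $B\cap F_v$ or $P\cap F_v$, and $v\in\Gamma_A(Z)$. Finally, map $Z$ to $X$ by the identity on $Z\cap B$ and by the matching elsewhere. This is a bijection, so Lemma~\ref{lem:replace} gives $\Gamma_A(Z)\subseteq\Gamma_{A\cup X}(\emptyset)=\sat(A\cup X)$.
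\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $(A_1,S,T)$ be the witness, with cost $k_0\le k$, pieces $P_j$, and client sets $T_j$. We follow the run as if Line~\ref{ln:finish} were absent, and exhibit a step at which its test would succeed.

\medskip\noindent\emph{Choosing the advice.}
We define the advice step by step. We also maintain shrinking pieces $P_j^s\subseteq P_j\setminus A_s$, starting from $P_j^1=P_j$, such that
\begin{equation}\label{eq:inv}
T_j\subseteq\Gamma_{A_s}(P_j^s)\ \text{ for all $j$,}\qquad\text{and}\qquad T\setminus U_s\subseteq\sat(A_s).
\end{equation}
At step $s$, apply Lemma~\ref{lem:konig} for each $j$ to $A_s$, $P_j^s$, $B_s$, and $J=T_j\cap D_s$. Call the resulting sets $X_j^s,Y_j^s,Z_j^s$, and put
\[
P_j^{s+1}=P_j^s\setminus Y_j^s,\qquad \nu_j^s=\abs{X_j^s},\qquad g_j^s=\lambda_s\nu_j^s-\abs{T_j\cap D_s}.
\]
Part (c) and \eqref{eq:density} give $g_j^s\ge0$. In particular $g_j^s=0$ whenever $\nu_j^s=0$. By part (a), $X_j^s\subseteq W_j$, so for fixed $s$ these sets are disjoint. Let
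\[
R_s=B_s\setminus\bigcup_jX_j^s,\qquad c_s=\abs{R_s}=\abs{B_s}-\sum_j\nu_j^s.
\]
We call $c_s$ the \emph{excess} of step $s$. Put $s$ in $\calE$ if $c_s\ge1$ and fewer than $h$ earlier steps have the same excess. Call the other steps \emph{ordinary}. Then $\abs\calE\le h^2$, as required.

In either case $A_{s+1}$ contains every $X_j^s$, and $P_j^{s+1}$ is disjoint from $B_s$. So parts (b) and (c) preserve \eqref{eq:inv}. If $\Delta_s$ is the total excess of the ordinary steps before $s$, then
\begin{equation}\label{eq:budget}
\abs{A_s}+\sum_j\abs{P_j^s}=k_0+\Delta_s.
\end{equation}

\medskip\noindent\emph{Choosing the step.}
Let $\tau$ be the first step with $k_0-\abs{A_\tau}\le3h^4$ or $U_\tau=\emptyset$. If $U_\tau=\emptyset$, then $\abs{A_\tau}\le k_0$, and $G=\emptyset$ passes the test by \eqref{eq:inv}. If $U_\tau\ne\emptyset$ and $\tau=1$, then $G=S$ passes. In the remaining case $\tau>1$ and
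\[
2h^4\le k_0-\abs{A_\tau}\le3h^4.
\]
From now on only steps $s<\tau$ are considered. Call $j$ \emph{free} if $\nu_j^s=0$ for every $s\in\calE$. At most $h^3$ indices are not free, and their pieces have total size at most $h^4$. So, by \eqref{eq:budget}, the free pieces $P_j^\tau$ have total size at least $\Delta_\tau+h^3$.

\medskip\noindent\emph{Balancing the budget.}
We find a set $\calJ$ of free indices, and a set $\calK$ of steps containing all the ordinary ones, such that
\begin{equation}\label{eq:balance}
\sum_{j\in\calJ}\abs{P_j^\tau}=\sum_{s\in\calK}c_s.
\end{equation}
For $c\in[h]$, let $n_c$ be the number of ordinary steps of excess $c$. If $n_c>0$, then $\calE$ contains $h$ steps of excess $c$. Treat these values of $c$ one at a time.

Among any $c$ nonempty pieces, some nonempty subfamily has total size divisible by $c$; this follows by considering prefix sums modulo $c$. Its total size is at most $ch$. Add such batches of unused free pieces to $\calJ$ until the total size added for $c$ reaches $cn_c$. This total is then $c(n_c+f_c)$ for an integer $0\le f_c\le h-1$. Include $f_c$ steps of $\calE$ with excess $c$ in $\calK$.

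At all times, the pieces in $\calJ$ have total size at most $\Delta_\tau+h^2(h-1)$. So the unused free pieces have total size at least $h^2$, and at least $h$ of them are nonempty. The process therefore never runs out of pieces, and it ends with \eqref{eq:balance}.

Now drop the pieces in $\calJ$, keep the others, and restore the held-back sets of $\calK$:
\[
G=\bigcup_{j\notin\calJ}P_j^\tau\ \cup\bigcup_{s\in\calK\cap\calE}R_s.
\]
By \eqref{eq:balance} and \eqref{eq:budget}, $\abs G\le\sum_j\abs{P_j^\tau}-\Delta_\tau=k_0-\abs{A_\tau}$. Hence $\abs G\le3h^4$ and $\abs{A_\tau\cup G}\le k$.

\medskip\noindent\emph{Counting the clients.}
For $s\in\calK$, the set $A_\tau\cup G$ contains $A_s\cup B_s$, so it satisfies $D_s$. The sets $D_s$ are disjoint, and $\abs{D_s}=\lambda_s(c_s+\sum_j\nu_j^s)$. Let $\lambda^*=\lambda_{s^*}$ be the smallest of $\lambda_1,\dots,\lambda_{\tau-1}$. The number of satisfied clients outside $T$ is at least
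\begin{equation}\label{eq:gain}
\sum_{s\in\calK}\abs{D_s\setminus T}=\sum_{s\in\calK}\Bigl(\lambda_sc_s+\sum_jg_j^s\Bigr)\ge\lambda^*\sum_{s\in\calK}c_s+\sum_{j\in\calJ}\sum_{s\in\calK}g_j^s.
\end{equation}
By \eqref{eq:inv}, every unsatisfied client of $T$ lies in $T_j\cap U_\tau$ for some $j\in\calJ$. For such a $j$,
\begin{align*}
\abs{T_j\cap U_\tau}&\le\abs{T_j\cap U_{s^*}}-\sum_{s=s^*}^{\tau-1}\abs{T_j\cap D_s}\\
&\le\lambda^*\abs{P_j^{s^*}}-\sum_{s=s^*}^{\tau-1}\abs{T_j\cap D_s}&&\text{by \eqref{eq:inv} and \eqref{eq:density}}\\
&=\lambda^*\abs{P_j^\tau}+\sum_{s=s^*}^{\tau-1}\bigl(\lambda^*\nu_j^s-\abs{T_j\cap D_s}\bigr)\\
&\le\lambda^*\abs{P_j^\tau}+\sum_{s\in\calK}g_j^s.
\end{align*}
The last line uses $\lambda^*\le\lambda_s$ and $g_j^s\ge0$. It also uses that $j$ is free, so that $g_j^s=0$ for $s\notin\calK$. Summing over $j\in\calJ$ and applying \eqref{eq:balance}, the number of unsatisfied clients of $T$ is at most the right-hand side of \eqref{eq:gain}. So $A_\tau\cup G$ satisfies at least $\abs T\ge m$ clients.
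\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truebase}]
Apply Lemma~\ref{lem:split} to the witness until it is split or the lemma has been applied $h-1$ times. The value does not change, the height does not increase, and the base gains at most $2h^2$ facilities. The final witness is split or has cost at most $k-h+1$.

The algorithm tries all $n^{O(h^2)}$ candidates for the final base. For each, it runs Theorem~\ref{thm:base} with $k'=k-h+1$ and $m'=m$, and it runs Algorithm~\ref{alg:greedy} with every choice of advice. For the correct candidate, one of these runs succeeds, by Theorem~\ref{thm:base} or Lemma~\ref{lem:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
For the first bound, use Theorem~\ref{thm:truebase} with the empty base and $h=L$. For the second, use Lemma~\ref{lem:guess} with $p=\lceil k^{4/5}\rceil$. If no listed set is a solution, apply Theorem~\ref{thm:truebase} to each of them with $h=\lfloor k^{1/5}\rfloor$.
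\end{proof}

\section{Conclusion}

Non-uniform tolerances and outliers together do not raise the approximation threshold of $k$-Supplier above $3$, provided that the tolerances are bounded or that one of the two constraints has a little slack. Any stronger hardness result for \fkso must therefore use unbounded tolerances, and must depend on both $k$ and $m$ being met almost exactly.

The main question left open is whether a true $3$-approximation exists in polynomial time for all $L$. Section~\ref{sec:gap} shows that our LP cannot give one by itself. Its gap comes from knapsack constraints, so a natural next step is to combine token inequalities with a dynamic program such as the one in~\cite{CCS24}.

\appendix

\section{The Factor \texorpdfstring{$3$}{3} Is Optimal}\label{app:hard}

We check that the standard reduction for $k$-Supplier~\cite{HS86} survives the slack in Theorem~\ref{thm:ptas}.

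\begin{claim}
Let $\alpha<3$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds at most $6k/5$ facilities that serve at least $4m/5$ clients within distance $\alpha\cdot\opt$. This holds even for $L=1$.
\end{claim}
\begin{proof}
Feige~\cite{Fei98} proved that, for every $\delta>0$, it is NP-hard to distinguish set systems in which $k$ sets cover all elements from those in which any $k$ sets cover at most a $1-1/e+\delta$ fraction. Make the sets facilities and the elements clients, with tolerance $1$ and $m=n$. A set is at distance $1$ from its elements and at distance $3$ from the other elements. All other distinct points are at distance $2$.

In the first case $\opt=1$, so the algorithm returns at most $6k/5$ sets that cover at least $4n/5$ elements. Assign each covered element to one returned set containing it, and keep the $k$ sets with the most assigned elements (or all of them, if there are fewer). They cover at least $2n/3$ elements. For small $\delta$, this is impossible in the second case.
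\end{proof}

Now use the same metric with the vertices of a graph as facilities and its edges as clients of tolerance $2$. At any radius in $[1,3)$, a set of vertices serves exactly the edges it induces. So maximizing the number of served clients at dilation below $3$ contains Densest $k$-Subgraph. Under the Exponential Time Hypothesis, that problem has no polynomial-time constant-factor approximation~\cite{Man17}.

\end{document}
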